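# Complete nonclassical symmetry classification and invariant solutions of the generalized radial heat equation with nonlinear reaction source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonclassical symmetries $\partial_t+\xi\partial_z+\eta\partial_u$ of the equation $C(u)u_t=z^{-\nu}(z^\nu K(u)u_z)_z+R(u)$. The parameter $\nu\ne0$ is any real number, and $C,K,R$ are arbitrary analytic functions with $C/K$ nonconstant. No ansatz is imposed on $\xi$ or $\eta$. Every such operator is either a multiple of a Lie symmetry or a member of one of seven explicit families. Three families exist for every $\nu$, one has an exponent determined by $\nu$, and three exist only for $\nu=2,-1,-5$. We give the corresponding reductions. They include time-dependent exact solutions of equations whose only Lie symmetry is time translation.

## 1. Introduction

A Lie symmetry reduces an equation in two independent variables to an ordinary differential equation. Bluman and Cole [5] observed that it is enough for a vector field to preserve the equation together with its own invariant surface condition. Such fields are called nonclassical symmetries, or reduction operators. Their determining equations are nonlinear, which makes them much harder to classify when the model contains arbitrary functions.

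We study the radial model

$$C(u)u_t=z^{-\nu}\big(z^\nu K(u)u_z\big)_z+R(u),\qquad \nu\neq0. \tag{1}$$

Its Lie symmetries for $R=0$ were studied by Sophocleous [3] and Nauryz [2]. Power and exponential nonlinearities are covered by Vaneeva et al. [4]. Singh and Radhika [1] added an arbitrary source and, for nonconstant $C/K$, obtained several subclasses with extended Lie algebras.

Nonclassical symmetries have mostly been studied in Cartesian coordinates: in one dimension in [7, 8, 9], and in two by Goard and Broadbridge [10]. These results do not settle the radial problem, where an operator need only be compatible with radial solutions. Radial results concern special nonlinearities or special forms of solution [11, 12, 13, 14, 15]. The closest is that of Gandarias, Venero and Ramírez-Labrador [12] on the source-free power-law equation.

Here we find all reduction operators of (1) with nonzero time component, for all nonconstant $C/K$ and all $R$. To our knowledge, no such classification was known for any $\nu\neq0$.

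Some entries of our list are known.

- Family 1 is due to Goard and Broadbridge [10, 11].
- Family 2 is the radial form of a known operator for the diffusivity $u^{-1/2}$ [8, 9].
- The solutions given by family 3 lie in invariant subspaces of the kind studied in [14].
- Source-free power-law members of the list may overlap with [12].

We have not found families 4–7 with a source in the literature. The main contribution is the proof that the list is complete.

## 2. Nonclassical Symmetry Formulation

All functions are real analytic, $CK\ne0$, and all statements are local in $z>0$. Put $v=\int K\,du$, $A(v)=C/K$ and $B(v)=R$. Then (1) becomes

$$A(v)v_t=Lv+B(v),\qquad L=\partial_z^2+h\partial_z,\quad h=\nu/z,\quad A'\not\equiv0. \tag{2}$$

Apply the second prolongation of $Q=\partial_t+\xi\partial_z+\eta\partial_v$ to (2). Eliminate $v_t$ and $v_{zz}$ using (2) and $v_t=\eta-\xi v_z$, and split in powers of $v_z$. This gives the determining equations

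$$\xi_{vv}=0, \tag{3a}$$
$$\eta_{vv}=2\xi_{zv}-2(A\xi+h)\xi_v, \tag{3b}$$
$$A'\xi\eta+A(\xi_t+2\xi\xi_z-2\xi_v\eta)+3\xi_vB+2\eta_{zv}-\xi_{zz}+(h\xi)_z=0, \tag{3c}$$
$$A'\eta^2+A(\eta_t+2\xi_z\eta)-L\eta+(\eta_v-2\xi_z)B-\eta B'=0. \tag{3d}$$

We call $Q$ a *Lie operator* if a multiple $\tau Q$ is a Lie symmetry. This requires $\tau=\tau(t)$ and $\xi_v=0$. The invariance expression for $\tau Q$ is then affine in $v_t$, with slope $A(\tau\Theta-\tau_t)$, where $\Theta=2\xi_z+\eta A'/A$. Hence

$$Q\text{ is a Lie operator}\iff \xi_v=0\text{ and }\Theta\text{ depends on }t\text{ only}. \tag{4}$$

**Theorem.** Up to scalings of $t$ and affine changes of $v$, the non-Lie reduction operators $Q$ of (2) are exactly the following.

| No. | $\nu$ | $A$ | $B$ | $\xi$ | $\eta$ |
|---|---|---|---|---|---|
| 1 | any | any | $(A+\kappa)(av+b)$ | $0$ | $av+b$ |
| 2 | any | $v$ | $\lambda v^2+\beta_1v+\beta_0$ | $0$ | $\lambda v+b(z)$ |
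| 3 | any | $1/v$ | $\beta_1v+\beta_0+\beta_{-1}/v$ | $-\dfrac{\Phi'v}{\Phi+\chi}$ | $vB-\dfrac{(\kappa+\beta_1\chi)v^2+\dot\chi v}{\Phi+\chi}$ |
| 4a | $\ne1,3$ | $c+dv^{2/(1-\nu)}$ | $\lambda v^{(3-\nu)/(1-\nu)}$ | $\xi_0+\dfrac{\nu-3}{cz}$ | $(\nu-1)\xi_zv$ |
| 4b | $1$ | $c+de^v$ | $\lambda e^v$ | $-\dfrac2{cz}$ | $-2\xi_z$ |
| 5 | $2$ | $v$ | $\lambda v^2+\beta_0$ | $\phi e^{-\lambda t}$ | $\lambda v+\dfrac2{z^2}$ |
| 6 | $-1$ | $v$ | $\lambda v^2$ | $\dfrac{\phi e^{-\lambda t}}z$ | $\Big(\lambda+\dfrac{2\xi}z\Big)v+\dfrac8{z^2}$ |
| 7 | $-5$ | $v$ | $\beta_0$ | $-\dfrac{80}{\beta_0z^3}$ | $\dfrac{6\xi v}z+\dfrac{40}{z^2}$ |

All parameters are constants, except $b(z)$ in family 2 and $\Phi(z),\chi(t)$ in family 3. They are subject to these conditions.

- Family 1: $(av+b)A'/A$ is nonconstant.
- Family 2: $Lb=b^2-\beta_1b+\lambda\beta_0$ and $b\not\equiv0$.
- Family 3: $\Phi'\not\equiv0$ or $\beta_{-1}\neq0$, and
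$$\Phi''-h\Phi'+\beta_1\Phi=\kappa,\qquad \ddot\chi-\beta_0\dot\chi+\beta_{-1}(\beta_1\chi+\kappa)=0. \tag{5}$$
- Family 4: $cd\ne0$, and $\xi_0=0$ unless $\nu=2$.
- Family 5: $\phi\neq0$ and $\lambda\beta_0=0$. Family 6: $\phi\lambda\ne0$. Family 7: $\beta_0\ne0$.

Substitution shows that each entry satisfies (3) and violates (4). Cases 1–3 below prove that there are no others. Auxiliary letters are local to each case. Angle brackets denote linear spans, and asymptotic orders are written up to nonzero constant factors unless a coefficient is displayed.

We first record two facts. If $A=v$, $B=\lambda v^2+\beta_1v+\beta_0$, $\xi_v=0$ and $\eta=av+b$, then (3d) splits into

$$a_t=(\lambda-a)(a+2\xi_z), \tag{6a}$$
$$b_t=La+2\beta_1\xi_z-2(a+\xi_z-\lambda)b, \tag{6b}$$
$$Lb=b^2-\beta_1b+\beta_0(a-2\xi_z). \tag{6c}$$

**Lemma 1.** Let $\psi_t=P_1(\psi)$ and $L\psi=P_2(\psi)$, where the $P_i$ are polynomials with constant coefficients and $\deg P_1=2\ge\deg P_2$. Then $\psi_z=0$.

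*Proof.* Differentiating the second equation in $t$ gives $P_1''\psi_z^2=P_3(\psi)$, where $P_3=P_1P_2'-P_1'P_2$ has degree at most 2. If $\psi$ is nonconstant, another differentiation gives $2P_1'P_3=P_1P_3'$. A nonzero solution $P_3$ would have degree 4. ∎

### Case 1: $\xi=0$

Here $\eta=a(t)v+b(t,z)$, and (3d) reads

$$A'\eta^2+A\eta_t-Lb+aB-\eta B'=0. \tag{7}$$

**(a) $A=v$ and $B$ is quadratic.** Differentiating (6c) in $t$ gives $(\lambda-a)(2b^2-\beta_0a)=0$. If $a=\lambda$, we obtain family 2 or a Lie operator. Otherwise, differentiating $2b^2=\beta_0a$ gives $b=0$, and $Q$ is a Lie operator.

**(b) $b_z\ne0$.** The $z$-derivative of (7) is
$$B'=2\eta A'+(b_{tz}/b_z)A-(Lb)_z/b_z.$$
A second $z$-derivative gives $A'=kA+l$ with constants $k,l$. If $k=0$, we are in (a).

If $k\neq0$, then $A=c+de^{kv}$ and $B=(2adv+\beta)e^{kv}+\beta_1v+\beta_0$. The coefficient of $v^2e^{kv}$ in (7) gives $a=0$. The remaining terms give $b_t=kb(\beta/d-b)$ and $Lb=cb_t-\beta_1b$, contradicting Lemma 1.

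**(c) $b_z=0$.** If $\eta_t=0$, then either $\eta=0$ or $(A-B/\eta)'=0$. This gives a Lie operator or family 1.

Let $\eta_t\neq0$. Evaluating (7) at two values of $v$ expresses $\dot a,\dot b$ as quadratic polynomials in $a,b$. If $a,b$ were algebraically independent, both $A'/A$ and $v^2A'/A$ would be affine, forcing $A'=0$. So $(a,b)$ moves on an algebraic curve.

On a branch of this curve at infinity, $\eta=N(p(v)+o(1))$ with $N\to\infty$ and $p$ affine. Also $\eta_t=\dot Np+o(N^2)$ and $\dot N=O(N^2)$. Dividing (7) by $N^2$ gives $pA'=kA$ with $k\neq0$. Thus we may take $(A,p)=(v^k,v)$ or $(\pm e^{kv},1)$.

If $a,b$ are linearly dependent, $\eta$ is proportional to $p$ and $Q$ is a Lie operator. Otherwise we can solve (7) at two times for $B$. This shows that $B/A$ is a polynomial in the exponential case, and a Laurent polynomial with exponents in $[-1,2]$ in the power case. The function $w=\eta-B/A$ satisfies
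$$w_t+\eta w_v+(\eta A'/A-a)w=0,\qquad w_t=\eta_t\ne0.$$

In the exponential case, the leading term of $k\eta w$ cannot cancel. In the power case, the lowest exponent $j$ of $w$ satisfies $j+k=0$ and $-1\le j\le1$. So $k=\pm1$.

- If $k=1$, the coefficient of $v^2$ shows that $B$ is quadratic, and we are in (a).
- If $k=-1$, then $b$ is constant, $B=\beta_1v+\beta_0+b/v$, and $\dot a=a(a-\beta_0)+b\beta_1$. With $a=\beta_0-\dot\chi/\chi$, this is family 3 with $\Phi=\kappa=0$.

### Case 2: $\xi\ne0$, $\xi_v=0$

Now $\eta=av+b$ with $a,b$ depending on $(t,z)$, and (3c) reads

$$\xi\eta A'+(\xi_t+2\xi\xi_z)A=\xi_{zz}-(2a+h\xi)_z. \tag{8}$$

The following lemma controls the dependence on time.

**Lemma 2.** Let $r,g,g_1,g_2$ be functions of $z$, let $\lambda_0$ be constant, and put $Y=\xi_z/\xi+r$. Suppose that
$$\xi_t=-\xi(\lambda_0+2\xi Y),\qquad \xi_{zz}=\beta\xi+(g\xi)_z,\qquad \beta_t=\xi(-2Y\beta+g_1Y+g_2).$$
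Then $(\xi_t/\xi)_z=0$ and $\beta_t=0$.

*Proof.* Put $W=Y_z+Y(Y-r)$. The first equation gives $Y_t=(\xi_t/\xi)_z=-2\xi W$. The second gives $W=\beta+g_3(z)Y+g_4(z)$. It therefore suffices to show that $W=0$.

Suppose not, and use $(z,Y)$ as coordinates. Let $\mathcal E=\partial_z-Y(Y-r)\partial_Y$. The identity $Y_{tz}=Y_{zt}$ and the third equation become
$$\mathcal EW=-(3Y-2r)W,\qquad WW_Y=(Y+g_3)W+q_2.$$
Here $q_j$ denotes a polynomial in $Y$ of degree at most $j$, with coefficients depending on $z$. Applying $\mathcal E$ to the second relation gives
$$3W^2+\big(g_3(Y-r)+g_3'\big)W+q_3=0.$$
So $W$ is algebraic in $Y$, with leading exponent at most $3/2$ at $Y=\infty$. The first relation forces that exponent to be 3, a contradiction. ∎

If $\eta=0$, both sides of (8) vanish. Lemma 2 with $\beta=0$ then shows that $Q$ is a Lie operator.

Let $\eta\ne0$. By (8), $\eta A'\in\langle1,A\rangle$. If the polynomials $\eta(t,z,\cdot)$ span a two-dimensional space, then $A',vA'\in\langle1,A\rangle$, which forces $A$ to be affine. This leaves two subcases.

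**(a) $\eta=a(t,z)p(v)$, with $p=1$ or $p=v$.**

Write $pA'=kA+l$, $\varepsilon=p'$, $T=p\partial_v-\varepsilon$ and $\omega=ka+2\xi_z$. Equations (3c) and (3d) become

$$\xi_t=-\omega\xi,\qquad \xi_{zz}=la\xi+(2\varepsilon a+h\xi)_z, \tag{9}$$
$$aTB+2\xi_zB=pA(a_t+\omega a)+p(la^2-La). \tag{10}$$

By (4), $Q$ is a Lie operator exactly when $l=0$ and $\omega_z=0$. If $a_z=\omega_z=0$, then $\xi=\xi_1(t)z+\xi_0(t)$, and (9) gives $la\xi=\nu\xi_0/z^2$. Hence $l=0$, and

$$a_z=\omega_z=0\ \Longrightarrow\ Q\text{ is a Lie operator}. \tag{11}$$

Let $V=\langle pA,p\rangle$, and suppose first that $B\notin V$. Then (10) gives $2\xi_z=-ja$ and $(T-j)B=p(\lambda A+\mu)$ for constants $j,\lambda,\mu$. It follows that
$$a_t=a\big(\lambda-(k-j)a\big),\qquad La=la^2-\mu a.$$

If $j\ne k$, Lemma 1 and (11) apply. If $j=k$, then $\omega=0$, so we may assume $l\neq0$. Differentiating the equation for $La$ in $t$ gives $\lambda=0$. But $(T-k)(pA)=lp$, and the kernel of $T-k$ is spanned by $p(kA+l)$. So $B\in V$, a contradiction.

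Hence $B=p(\lambda A+\mu)$, and (10) gives

$$a_t=(\lambda-a)\omega,\qquad La=la(a-\lambda)-2\mu\xi_z. \tag{12}$$

By (9) and (12), $a=\lambda+\rho(z)\xi$. Lemma 2 applies with $\beta=la$, $r=k\rho/2$ and $\lambda_0=k\lambda$, giving $\omega_z=0$ and $la_t=0$. For a non-Lie operator we have $l\ne0$, and $a\neq\lambda$ by (11). So $\omega=0$ and $Q$ is independent of $t$.

*Suppose $k=0$.* Then $\xi$ is constant.

- If $p=1$, take $A=v$. Equation (9) gives $a=\nu/z^2$, and (12) gives $\nu=2$, $\lambda=0$. This lies in family 5.
- If $p=v$, equation (9) is $(e^{l\xi z/2}a)'=\frac12\nu\xi z^{-2}e^{l\xi z/2}$, so $a$ has a logarithmic singularity. Eliminating $a'$ and $a''$ from (12) shows that $a$ is algebraic. This is a contradiction.

*Suppose $k\ne0$.* Then $A=c+dv^k$ or $A=c+de^{kv}$, with $c=-l/k\neq0$, and $a=-2\xi'/k$. Put $X=c\xi$ and $n=1+4\varepsilon/k$. Integrating (9) and rewriting (12) gives

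$$nX'=X^2+hX-\kappa,\qquad X'''+hX''=2X'^2+k(\mu+c\lambda)X'. \tag{13}$$

If $n\ne0$, eliminating derivatives yields a polynomial equation for $X$ over $\mathbb C[1/z]$. Its leading term is $(6-2n)X^4/n^3$, or a nonzero multiple of $hX^3$ when $n=3$. So $X$ is algebraic and finite for $z\ne0$. By the Riccati equation it is also unbranched there. It is therefore a finite sum of rational powers of $z$, and comparing exponents in the Riccati equation leaves $X=X_0+X_1/z$.

If $n=0$ and $\kappa\neq0$, then $X$ has square-root branch points at which $X'''$ cannot be balanced. If $n=\kappa=0$, then $X=-h$, which has the form just found.

Since $a\ne0$, we have $X_1\neq0$. Substitution in (13) gives
$$X_1=\nu-3,\qquad n=3-2\nu,\qquad (\nu-2)X_0=0,\qquad \mu+c\lambda=0.$$
This is family 4.

**(b) $A=v$, $ab\not\equiv0$, and $b/a$ is nonconstant.**

Equation (8) gives

$$\xi_t=-\omega\xi,\qquad \omega=a+2\xi_z,\qquad \xi_{zz}=b\xi+(2a+h\xi)_z. \tag{14}$$

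The third $v$-derivative of (3d) is $\eta B''''+2(a+\xi_z)B'''=0$. Since $b/a$ is nonconstant, $B''''=0$. Write $B=\beta_3v^3+\lambda v^2+\beta_1v+\beta_0$.

If $\beta_3\ne0$, then $a=-\xi_z$ and $\xi_t+\xi\xi_z=0$. The $v^2$ coefficient of (3d), together with (14), gives
$$(\xi^2-9\beta_3)\xi_{zz}=\lambda\xi\xi_z-3\beta_3(h\xi)_z.$$
Locally $z=\xi t+Z(\xi)$. Thus $\xi_z=\xi/(z-Z+\xi Z')$ and $\xi_{zz}=-Z''\xi_z^3$. For fixed $\xi$, the displayed equation is a rational identity in $z$. Its double pole at $z=0$ can cancel only if $Z=\xi Z'$. Then $\xi$ is proportional to $z$ and $b=0$, a contradiction.

So $B$ is quadratic and (6) holds. By (6a), $a=\lambda+\rho(z)\xi$. By (14),
$$La=\rho\xi b+2\Gamma\xi_z+\Gamma'\xi,\qquad \Gamma=\rho'+h\rho+\rho^2.$$
Lemma 2 therefore applies with $\beta=b$ and $r=\rho/2$, giving $\omega=\omega(t)$ and $b=b(z)$. Fix $t$, and put $w=\xi'$ and $\kappa=\omega-\lambda$. The remaining equations are

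$$b\xi=5\xi''-(h\xi)', \tag{15a}$$
$$Lw=b(w-\kappa)+\beta_1w, \tag{15b}$$
$$Lb=b^2-\beta_1b+\beta_0(\omega-4w). \tag{15c}$$

*Claim.* At a complex point $z_0\ne0$, the function $b$ cannot be an unbounded Puiseux series in $x=z-z_0$, provided that $\beta_0=0$ or $\xi$ is also a Puiseux series.

Indeed, (15c) forces $b\sim6x^{-2}$, unless $\beta_0\neq0$ and $w\sim x^j$ with $j<0$. In that event (15b) gives $b\sim j(j-1)x^{-2}$, and (15a) gives $j=-3/2$. So (15c) again forces $b\sim6x^{-2}$. Now (15a) gives $\xi\sim x^r$ with $5r(r-1)=6$. This contradicts (15b), because $r\neq1$ and $(r-1)(r-2)\ne6$. The claim follows.

*The function $b$ is algebraic.* Equations (15a) and (15b) have the first integral
$$\xi w'-3w^2+5\kappa w+h\xi(w-\kappa)-\tfrac12\beta_1\xi^2.$$
Hence $w'$ and $b$ lie in the field $\mathcal K=\mathbb C(z,\xi,w)$. Equation (15c) becomes a quartic for $w$ with leading term $135w^4/\xi^4$. So $\mathcal K$ has transcendence degree at most 1 over $\mathbb C(z)$.

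If $b$ were transcendental, it would have a pole at a place of $\mathcal K$ over $\mathbb C(z)$. Let $\epsilon$ be a local parameter there, and expand $\epsilon'$ in powers of $\epsilon$.

- If $\epsilon'=O(\epsilon)$, differentiation does not increase pole orders. Then (15c) forces $w$ to have a pole, and the term $bw$ in (15b) cannot cancel.
- Otherwise, solve the equation for $\epsilon$ with $\epsilon(z_0)=0$ at a generic $z_0$. This gives a Puiseux solution excluded by the claim.

*The form of $b$.* We show that $b=b_2/z^2$. We may assume $b\ne-h'$, since $-h'$ has this form. If $\beta_0\neq0$, then $w$ is algebraic by (15c), and $\xi$ is algebraic by (15a).

By the claim, $b$ is bounded near every $z_0\ne0$. Equations (15a) and (15c) then show that it is holomorphic there. So $b$ is a finite sum of rational powers of $z$.

If $\beta_0\ne0$, equation (15a) gives $b=O(z^{-2})$ at both $0$ and $\infty$, as required. If $\beta_0=0$, comparing exponents in (15c) gives either $b=\beta_1$, or $\beta_1=0$ and $b=(6-2\nu)/z^2$. The first option is impossible. By (15a), $\xi$ would grow like $e^{\pm z\sqrt{\beta_1/5}}$ along some ray, whereas (15b) would require $w''/w\to2\beta_1$.

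Thus $b=b_2/z^2$ with $b_2\neq0$. The exponents of the Euler equation (15a) satisfy
$$(r-1)(5r-\nu)=b_2.$$
In particular, $r\ne1$.

If $\beta_0=0$, equation (15b) gives $\kappa=0$ and $r\in\{0,-1,4-\nu\}$. These values require $\nu=2,-1,3$ respectively, and $\nu=3$ would give $b=0$. For $\nu=2$ and $\nu=-1$, the second exponent is not in this set. Since $\omega=\lambda$, we obtain families 5 and 6.

If $\beta_0\ne0$, equation (15c) gives $w=\omega/4+w_2z^{-2}+w_4z^{-4}$. Here $\omega=0$ because $r\ne1$, and $w_4\neq0$ because $b/a$ is nonconstant. Equations (15a) and (15b) give $b_2=60+4\nu=20-4\nu$. Thus $\nu=-5$, $b_2=40$ and $r=\pm3$. It follows that $\xi=\phi z^{-3}$, $\beta_1=\lambda=0$ and $\phi\beta_0=-80$. This is family 7.

### Case 3: $\xi_v\ne0$

Write $\xi=fy$ with $y=v+\gamma$, where $f\ne0$ and $\gamma$ depend on $(t,z)$. If $\gamma$ is constant, shift $v$ so that $\gamma=0$. Put
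$$F=f^2,\quad G=F\gamma,\quad J=F\gamma^2,\quad H=hf,\quad \partial_s=f^{-1}\partial_z,\quad m=\tfrac12F_s-H.$$
Then $L=F\partial_s^2+(F_s-m)\partial_s$, and $h=\nu/z$ implies

$$z^2=\nu^2F/H^2,\qquad FH_s-\tfrac12F_sH+H^2/\nu=0. \tag{16}$$

Choose $E_0(v),E_1(v)$ with $E_1''=-2A$ and $E_0'=vE_1'-E_1$. Equation (3b) integrates to
$$\eta=FE_0+GE_1+P,\qquad P=mv^2+av+b.$$
Put $\mu=\xi_t/f+(\xi^2)_s$ and $Z=\mu A+2\eta_{sv}-(\xi_z-h\xi)_s$. Equation (3c) becomes

$$3B=(2A-yA')\eta-Z. \tag{17}$$

Substituting it in (3d) gives

$$\eta^2(yA)''+2\xi_z\eta(yA)'+3A\eta_t-3L\eta+\eta Z_v-(\eta_v-2\xi_z)Z=0. \tag{18}$$

**Proposition.** If $\xi_v\neq0$, then $\gamma=0$ and $A=d/v$.

*Proof.* **Step 1: $\gamma=0$ with constant $f$ is impossible.** In that situation $m=-\nu f/z$, and the $z$-derivative of (17) is
$$(2A-vA')P_z=3m_{sz}v+2a_{sz}.$$
So $v(2A-vA')$ is a rational function of $v$ with limit $-6/(fz)$ at infinity. This limit cannot depend on $z$.

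In Steps 2–4 we assume $(yA)''\not\equiv0$ and derive a contradiction.

**Step 2: $A$ is holonomic**, that is, it satisfies a nonzero linear differential equation with polynomial coefficients.

Suppose not. Then $A',A,E_0',E_1',1$ are linearly independent over $\mathbb C(v)$. Write (17) as

$$3B=F(2A-yA')(E_0+\gamma E_1)-yPA'+(2P-\mu)A-2F_sE_0'-2G_sE_1'+\pi, \tag{19}$$

with $\pi$ affine in $v$. Reduce modulo the space $S=\langle1,F,G,J\rangle$ of functions of $(t,z)$. It follows that $F_s$, $G_s$ and the coefficients of $yP$, $2P-\mu$ and $\pi$ belong to $S$. In particular $m,H\in S$. Also, $P$ is polynomial in $\gamma$ and affine in $F$.

We shall find a limit, along an analytic continuation in $z$, in which $\eta_t$ and $\xi_t/f$ are bounded and

$$F\to\infty,\quad\gamma\to\gamma_0,\quad\gamma_s\to0,\quad \frac{F_s}F\to\lambda,\quad \frac{\partial_s^j\eta}F\to\lambda^j\hat\eta(v)\quad(j=0,1,2). \tag{20}$$

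Such a limit exists if $F,\gamma$ are algebraic functions of $z$ alone and $\gamma$ is finite at some pole of $F$. Indeed, $F_s/F$ is bounded there, so the vector field $\partial_s$ vanishes at that point.

(i) Suppose $\gamma=0$. By (16), $F$ is a nonconstant algebraic function of $z$, so it has a pole.

(ii) Suppose $\gamma$ is nonconstant and $\dim S=3$. Then $F=1/q(\gamma)$ with $\deg q\le2$, and (16) makes $\gamma$ an algebraic function of $z$. A root of $q$ provides the limit.

If $q$ is constant, then $m=-\nu f/z$ and $P$ is affine in $\gamma$. So $\gamma$ is affine in $1/z$. The term $J_s$ in $2P-\mu$ then has a triple pole at $z=0$, which no element of $S$ has.

(iii) Suppose $\dim S=4$. Write
$$F_s=\sigma_0+F\sigma(\gamma),\qquad G_s=\tau_0+F\tau(\gamma),\qquad yP=\Pi_0(v)+F\Pi(v,\gamma),$$
with $\sigma,\tau,\Pi$ of degree at most 2 in $\gamma$. The coefficient of $F$ in (19) vanishes identically in $v$ and $\gamma$. Apply $\partial_v+\partial_\gamma$ to it and set $\gamma=-v$.

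The nonlinear term contributes $2A(E_0'-vE_1'+E_1)=0$, so a linear relation remains. Its coefficients of $A'',E_0',E_1'$ show that $\Pi(v,-v)=0$ and that $\sigma,\tau$ are constant. Consequently $\Pi_0=0$, the coefficients of $P$ lie in $\langle F,G\rangle$, and
$$H=\tfrac12\sigma_0+k_1F+k_2G.$$

If $k_2\ne0$, the second identity in (16) defines a conic in $(F,G)$ with nonzero $G^2$ coefficient. By the first identity, $F$ and $G$ are algebraic in $z$. At a pole of $F$ we have $G=O(F)$, which provides the limit.

If $k_2=0$, then $f$ is a nonconstant algebraic function of $z$ with $2f_z=\sigma_0+\sigma f^2$. Hence $\sigma\sigma_0=0$.

- If $\sigma=0$, then $f$ is affine in $z$, $\eta$ is polynomial in $z$, and $\eta_t$ is independent of $z$. Letting $z\to\infty$ in (3d) gives $A'\tilde\eta^2=0$ for the nonzero leading coefficient $\tilde\eta$ of $\eta$. This is impossible.
- If $\sigma_0=0$, then $F=e^{\sigma s}$ and $G=\tau F/\sigma+\tau_0s+G_0(t)$. The limit $\sigma s\to+\infty$ satisfies (20).

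Now pass to the limit (20), with $y=v+\gamma_0$. We have $\hat\eta''=\text{const}-2yA$, so $\hat\eta\ne0$. Put $w=\hat\eta'+\lambda y$. Dividing (3d) by $F^2$ and (17) by $F$ gives
$$A'\hat\eta+\lambda yA=c_1,\qquad A\hat\eta=\lambda w+l(v),\qquad w'=c_2-2yA,$$
with $l$ affine and the $c_i$ constant. Differentiating the middle equation gives $Aw=c_3$. If $c_3=0$, then $A$ is rational. Otherwise the first equation becomes
$$(2c_3y-c_2w)(\lambda w+l)+\lambda c_3yw=c_1w^2.$$
This is a nontrivial polynomial equation for $w$, since $l=\lambda=0$ would imply $\hat\eta=0$. So $A$ is algebraic, hence holonomic, a contradiction.

**Step 3: $E_0$ is algebraic, and so is $E_1$ when $\gamma$ is nonconstant.**

These functions lie in a Picard–Vessiot extension of $\mathbb C(v)$. We use the following standard facts [16]. The differential Galois group is a linear algebraic group acting rationally on solution spaces. Elements fixed by its identity component are algebraic over $\mathbb C(v)$. That component, being connected, is generated by additive and multiplicative one-parameter subgroups.

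Galois automorphisms preserve (17) and (18) for each $(t,z)$. Suppose that a one-parameter subgroup, with parameter $\epsilon$, moves one of our functions. The images of $A$ and $\eta$ are Laurent polynomials in $\epsilon$, with coefficients $A_j$ and $\eta_j$.

Assume first that $A$ moves. Replacing $\epsilon$ by $1/\epsilon$ if necessary, let the degrees of $A$ and $\eta$ be $N'$ and $N$, where $1\le N'\le N$. The coefficient of $\epsilon^{2N+N'}$ in (18) gives $(yA_{N'})''=0$. So $A_{N'}=c+d/y$, with $d=0$ unless $\gamma=0$.

This function is rational and hence fixed, so the subgroup is additive. The coefficients of $\epsilon^{N'}$ in the relevant $E_i$ are polynomials in $v$. They are fixed too, so $N=N'$. The coefficient of $\epsilon^{2N}$ in (17) now shows that $\eta_N$ is independent of $(t,z)$. Thus $F$ and $G$ are constant, contradicting Step 1.

Assume next that $A$ is fixed. Then $\eta\mapsto\eta+\epsilon\tilde\eta$ with $\tilde\eta=\alpha v+\beta\neq0$, and $B\mapsto B+\epsilon\tilde B$. The $\epsilon^2$ term of (3d) gives $\tilde B=(A+\kappa)\tilde\eta$ for some $\kappa(t,z)$. Then (17) gives
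$$\big((yA)'+3\kappa\big)(\alpha v+\beta)=-2\alpha_s.$$
Since $(yA)''\not\equiv0$, we have $\alpha_s\ne0$. So $(yA)'$ has a nonzero residue, and $A$ is not rational. But $\tilde B_z=0$ and $\alpha_z\ne0$ show that $A$ is rational. This contradiction proves Step 3.

**Step 4: Puiseux expansions.** Suppose $A\sim v^n$ with $n>-1$ on some branch at infinity. The first term of (18) has order $3n+5$ unless $n=0$, while the other terms are $O(v^{2n+4})$. So $n=0$. The $v^3$ coefficient of (17) then shows that $F$ is constant.

*Let $\gamma$ be nonconstant.* Suppose $A\sim x^n$ with $n<-1$ at a finite point, where $x=v-v_0$. By Step 3, $n\neq-2$. The lowest exponent $j$ of $\eta$ satisfies $j\le n+2<1$. The first term of (18) has exponent $2j+n-2$. All other terms have exponent at least $\min(j+n-1,\,2j-2)$, which is larger. So no such point exists.

The nonconstant algebraic function $E_1'$ must therefore have a pole over infinity. On that branch $A=c+\kappa v^n+\cdots$, with $c\kappa\ne0$ and rational $n<0$, and $F$ is constant. By Step 3, $n\ne-1,-2,-3$. The coefficients of $v^2$ and $v^{n+2}$ in (17) show that
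$$m-cG\qquad\text{and}\qquad G\left(\frac n3-\frac4{(n+1)(n+2)}\right)$$
are constant. Since $m=-\nu f/z$ is nonconstant, $n(n+1)(n+2)=12$. This equation has no negative rational root.

*Let $\gamma=0$.* By Step 1, $A=O(1/v)$ at infinity. So $A=d/v+\kappa v^n+\cdots$, with $\kappa\neq0$ and rational $n<-1$. By Step 3, $n\ne-2,-3$. Put
$$M=m-dF,\qquad \lambda=\frac6{(2-n)(n+3)}.$$
The coefficients of $v$ and $v^{n+2}$ in (17) show that

$$M_s-dM\quad\text{and}\quad F_s+(n+2)M-d\lambda F\quad\text{are constant}. \tag{21}$$

If $d=0$, then for fixed $t$ the function $H$ is affine in $s$, and $F$ is at most quadratic. Equation (16) forces $H_s=0$, so $f=\phi(t)z$. The $s$-derivative of (17) is
$$(2A-vA')(F_sE_0+a_sv+b_s)=2a_{ss},$$
where $F_s=2\phi\ne0$. Differentiating again and letting $v\to\infty$ gives $a_{sss}=0$, and then $a_{ss}=0$. So $E_0$ is affine, which is impossible.

If $d\ne0$, then for fixed $t$ equation (21) gives
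$$M=M_0+M_1e^{ds},\qquad F=F_0+F_1e^{ds}+F_2e^{\lambda ds},\qquad (n+2)M_1=d(\lambda-1)F_1.$$
Here $\lambda>1$ or $\lambda<0$. The $v^{n+3}$ coefficient of (18) is
$$(nM+F_s)\Big[(n+1)M+\frac{n-2}{n+2}F_s\Big]+\frac{6\,[LF+(n+2)FM_s]}{(n+2)(n+3)}=0.$$
For $n=-4$ there could also be a term in $b_t$, but the $v^{-1}$ coefficient of (17) then makes $b$ constant.

In this identity, the coefficient of $e^{2\lambda ds}$ is a nonzero multiple of $(\lambda-1)F_2^2$, so $F_2=0$. The coefficient of $e^{2ds}$ is then a nonzero multiple of $n(n+1)(n^2-n-8)F_1^2$. Since $n$ is rational, $F_1=M_1=0$. Thus $F$ and $H$ are independent of $z$, contradicting (16).

We conclude that $(yA)''=0$, so $\gamma=0$ and $A=c+d/v$. If $c\ne0$, the $v^3$ coefficient of (17) makes $F$ constant, contrary to Step 1. ∎

It remains to solve the equations for $A=1/v$. Here $\xi=fv$ and $\eta=Mv^2+av+b$, with $M=f_z-hf-f^2$. Equation (17) gives $B=\beta_1v+\beta_0+\beta_{-1}/v$ and $b=\beta_{-1}$. Put $N=M-\beta_1$, $\alpha=a-\beta_0$ and $q=\alpha_z-f\alpha$. Equations (17) and (18) reduce to

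$$\begin{aligned}N_z&=fN,& f_t&=f\alpha-2q,\\ M_t&=M\alpha+q_z+(f+h)q,\qquad& \alpha_t&=\alpha(\alpha+\beta_0)-\beta_{-1}N.\end{aligned} \tag{22}$$

Computing $M_t$ from the definition of $M$ gives $3q_z=(4f+h)q$. If $q\ne0$, the identity $M_{tz}=M_{zt}$ gives
$$24M+16hf+14f^2=9\beta_1-6h'-2h^2.$$
Its $t$-derivative is $\alpha(24M+16hf+28f^2)=0$. Since $\alpha\neq0$, these two relations imply $f_t=0$. Then $\alpha=\theta(t)e^{3s/2}$ and $N=N_0e^s$. The last equation of (22) forces $\theta=0$, a contradiction.

So $q=0$ and $f_t=\alpha_z=f\alpha$. Write $f\,dz+\alpha\,dt=-d\ln\Psi$. Then $\Psi_{zt}=0$, so $\Psi=\Phi(z)+\chi(t)$. The first and last equations of (22) become (5), and we obtain family 3. This proves the theorem. ∎

### The Lie operators

For completeness we list the Lie symmetries $\tau(t)\partial_t+\xi\partial_z+\eta\partial_v$ beyond $\partial_t$. This calculation is routine and is not claimed as new; compare [1–4]. Here $\eta$ is affine in $v$, and
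$$\eta A'=(\tau_t-2\xi_z)A,\qquad \xi_t=0,\qquad \xi_{zz}=(2\eta_v+h\xi)_z,$$
$$A\eta_t-L\eta=\eta B'-(\eta_v-2\xi_z)B.$$

If $\eta=0$, the only extension is $2t\partial_t+z\partial_z$, for $B=0$. Otherwise $pA'=kA$ and $\eta=(\tau_t-2\xi_z)p/k$, in the notation of Case 2(a).

- If $B\notin V$, the splitting used there gives $TB=jB$ with $j\neq0,k$. The symmetry is $(k-j)t\partial_t-\frac j2z\partial_z+p\partial_v$.
- If $B=p(\lambda A+\mu)$, the equations become $\tau_{tt}=k\lambda\tau_t$, $n\xi''=(h\xi)'$ and $L\xi'=k\mu\xi'$. So $\xi=0$ when $\mu\ne0$. When $\mu=0$, the solution $\xi=z$ is admitted. If also $n(2-\nu)=\nu$, so is $z^{2-\nu}$, replaced by $z\ln z$ for $\nu=1$.

## 3. Similarity Reductions and Invariant Solutions

Invariant solutions satisfy (2) together with $v_t+\xi v_z=\eta$.

### Case I: Families 1–3

For families 1 and 2, the spatial equations are linear:
$$Lv+\kappa(av+b)=0\qquad\text{and}\qquad Lv=(b(z)-\beta_1)v-\beta_0,$$
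respectively. For family 3, eliminating $v_t$ gives
$$(\Phi+\chi)Lv-\Phi'v_z+(\kappa+\beta_1\chi)v+\dot\chi=0.$$
Its $z$-derivative shows that $Lv+\beta_1v$ depends on $t$ only.

### Case II: Family 4

Let $\xi_0=0$, $k=2/(1-\nu)$ and $\omega=z^2/2+(3-\nu)t/c$. The reduction is
$$v=z^{1-\nu}\varphi(\omega),\qquad \varphi''=\frac{(3-\nu)d}c\,\varphi^k\varphi'-\lambda\varphi^{k+1}.$$
For $\nu=1$ it is replaced by
$$v=2\ln z+\varphi(\omega),\qquad \varphi''=\Big(\frac{2d}c\varphi'-\lambda\Big)e^\varphi,$$
which is integrable by quadratures for every $\lambda$.

For $\nu=2$ and arbitrary $\xi_0$, put $\omega=\int dz/\xi-t$. Then
$$v=\xi\varphi(\omega),\qquad \varphi''+(c\xi_0^2+d\varphi^{-2})\varphi'+\lambda/\varphi=0.$$

### Case III: Families 5 and 6

In family 5 with $\lambda=0$, the spherical equation $vv_t=Lv+\beta_0$ has the solutions
$$v=\varphi(z-\phi t)-\frac2{\phi z},\qquad \varphi''+\phi\varphi\varphi'+\beta_0=0.$$
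The substitution $\varphi=2\psi'/(\phi\psi)$ gives $\psi''=(\kappa-\phi\beta_0\omega/2)\psi$, where $\omega=z-\phi t$. For $\beta_0\ne0$ these are Airy profiles travelling at an arbitrary speed $\phi\neq0$.

The substitution $v=e^{\lambda t}\tilde v$, $\tilde t=-e^{-\lambda t}/\lambda$ removes the source $\lambda v^2$. It maps the rest of family 5 to the case just treated, and family 6 into family 4a.

### Case IV: Family 7

The reduction is
$$v=z^6\varphi(\omega)+\frac{\beta_0z^2}8,\qquad \omega=\frac{z^4}4+\frac{80t}{\beta_0},\qquad \varphi''=\frac{80}{\beta_0}\varphi\varphi'.$$
The last equation integrates in elementary functions.

## 4. Observation and analysis

For $\nu>0$, only families 1–5 occur. Among them, the operators with a radial component $\xi\neq0$ are those of family 3 with $\Phi'\ne0$ and those of families 4 and 5. Spherical geometry is exceptional twice: it admits family 5, and it admits the additional parameter $\xi_0$ in family 4.

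For $\nu>0$ and $\lambda\neq0$, the equations of family 4 have no Lie symmetry other than $\partial_t$. Lie reduction therefore gives only their steady states, while Section 3 gives time-dependent solutions. One example is the spherical equation with $K=1$, $C=c+d/u^2$ and $R=\lambda/u$.

The classification is local and assumes analyticity. It excludes constant $C/K$, as does [1]. Operators with zero time component are not classified, because finding them is equivalent to solving the equation itself [6]. Several of the solutions above are singular at $z=0$ and should be used on domains that avoid the origin.

## 5. Conclusion

For nonconstant $C/K$ and every $\nu\ne0$, the reduction operators of (1) with nonzero time component are the Lie operators and the seven families of the theorem. The main step is the proposition that a radial component depending on the temperature is possible only when $C/K$ is the reciprocal of an affine function of $\int K\,du$. The theorem thus determines every reduction of (1) by such an operator, for arbitrary capacity, conductivity and source.
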